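\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\mk}{\Bbbk}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
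\newtheorem{ddef}[subsubsection]{Definition}

\title[Finite generation of cohomology]{Finite generation of cohomology for stratified algebras and diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the partition, Brauer and walled Brauer algebras in characteristic $p$ satisfy the analogue of the Evens--Venkov finite generation theorem, apart from some cases of small degree with parameter zero. Finite generation turns out to be equivalent to noetherianity of the Yoneda algebra and to the Gorenstein property. All three fail in large degree precisely when the parameter lies in the prime field. We compute the rate of growth of the injective resolution of the regular module, and show that the Hochschild cohomology of Brauer algebras need not be finitely generated even modulo nilpotent elements. The main general tool is a description, up to $F$-isomorphism, of the Hochschild cohomology ring of any exactly standardly stratified algebra.
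\end{abstract}

\maketitle

\section{Introduction}

The theorem of Evens and Venkov \cite{Evens} states that the cohomology of a finite group is finitely generated. Together with the work of Quillen \cite{Quillen}, it is the foundation of the geometric approach to modular representation theory. Snashall and Solberg \cite{SS} carried this approach over to finite dimensional algebras by means of Hochschild cohomology. The resulting support varieties behave well under a finite generation condition (Fg), see \cite{EHSST}. This condition holds for Hecke algebras of classical type in characteristic zero \cite{Linckelmann}, and it holds for a monomial algebra if and only if the algebra is Gorenstein \cite{DGT}.

The partition, Brauer and walled Brauer algebras are assembled from group algebras of symmetric groups. Hartmann, Henke, K\"onig and Paget \cite{HHKP} and Coulembier and Zhang \cite{CZ} made this precise through stratifications. They used it to transfer homological properties of Specht modules to the cell modules of these algebras.

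In this paper we ask whether the basic homological theorem on symmetric groups, the finite generation of their cohomology, can be transferred too. The arguments in \cite{CZ, HHKP} rest on the vanishing of extensions between different strata in one direction. Finite generation is governed by the extensions in the other direction. We study these through the fixed points of $p$-groups on sets of diagrams.

\subsection{Overview of the main results}
Let $\mk$ be a field of characteristic $p>0$ and $\delta\in\mk$. Let $A$ be one of the algebras in the table, with $n>1$ and $r,s\ge1$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
algebra $A$ & $N$ & $A$ is called \emph{degenerate} if\\ \hline\hline
partition algebra $\cP_n(\delta)$ & $n$ & $\delta=0$\\ \hline
Brauer algebra $\cB_n(\delta)$ & $\lfloor n/2\rfloor$ & $\delta=0$ and $n$ is even\\ \hline
walled Brauer algebra $\cB_{r,s}(\delta)$ & $\min(r,s)$ & $\delta=0$ and $r=s$\\ \hline
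\end{tabular}
\end{center}

\begin{thmA}\label{ThmA}
Assume that $A$ is not degenerate or that $N\ge p$. The following are equivalent:
\begin{enumerate}
\item $A$ satisfies {\rm (Fg)};
\item the Yoneda algebra $\Ext^\ast_A(A/\rad A,A/\rad A)$ is noetherian;
\item $A$ is Gorenstein;
\item either $\delta\notin\mF_p$, or $N<p$ and $A$ is not $\cB_3(0)$ in characteristic $2$.
\end{enumerate}
\end{thmA}

This is proved in Sections \ref{SecPos} and \ref{SecNeg}. For instance, if $p$ is odd and $\delta\in\mF_p^\times$, then $\cB_n(\delta)$ has finitely generated cohomology exactly when $n<2p$. On the other hand, $\cB_{r,s}(\delta)$ with $s<p$ has finitely generated cohomology for every $r>s$. The case $\delta=1$ concerns the algebras of the corresponding diagram monoids.

The next theorem measures the failure of the Gorenstein property. It is proved in Section \ref{SecGrowth}.

\begin{thmA}\label{ThmB}
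Let $\delta\in\mF_p$ and let $A$ be non-degenerate, with $p$ odd if $A=\cB_n(\delta)$. The minimal injective resolution of the regular $A$-module has rate of growth $\lfloor N/p\rfloor$.
\end{thmA}

Snashall and Solberg conjectured in \cite{SS} that the Hochschild cohomology ring of any finite dimensional algebra is finitely generated modulo nilpotent elements. Xu \cite{Xu} constructed a counterexample. In Section \ref{SecHH} we find that this property already fails for classical algebras.

\begin{thmA}\label{ThmC}
Let $A$ be $\cB_n(\delta)$ with $p$ odd, or $\cB_{r,s}(\delta)$. If $A$ is non-degenerate, $\delta\in\mF_p$ and $N\ge p$, then the quotient of $\HH^\ast(A)$ by the ideal generated by its homogeneous nilpotent elements is not a finitely generated algebra.
\end{thmA}

\subsection{Stratified algebras}
The positive half of Theorem \ref{ThmA} and Theorem \ref{ThmC} both require a supply of Hochschild cohomology classes. It comes from the following general result, which plays the role of Quillen's $F$-isomorphism theorem. The notation is explained in Section \ref{SecStrat}.

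\begin{thmA}\label{ThmD}
Let $C$ be an exactly standardly stratified $\mk$-algebra, with strata $H_j$ and standard bimodules $\Delta_j$. The natural homomorphism
$$\HH^{\ev}(C)\;\to\;\prod_j\HH^{\ev}(H_j)$$
has a kernel consisting of nilpotent elements. A homogeneous tuple $(z_j)$ has a $p^l$-th power in the image, for some $l$, if and only if $z_i-z_j$ acts nilpotently on the bimodule complex $\RHom_C(\Delta_i,\Delta_j)$ for all $i>j$.
\end{thmA}

This yields a necessary and sufficient condition for (Fg), see Corollary \ref{CorFg}.

\subsection{Earlier work and scope}
Long exact sequences for the Hochschild cohomology of an algebra with a stratifying ideal were found by K\"onig and Nagase \cite{KN}, and for recollements by Han \cite{Han}. The device of extending a self-map over a cone after raising it to a $p$-power is taken from Hopkins and Smith \cite{HS}. Our fixed point arguments are modelled on the Brauer construction \cite{Broue}. The polynomial $\delta^p-\delta$ enters for the same reason that dimensions in symmetric tensor categories lie in $\mF_p$, see \cite{EHO}. The closest analogue of Theorem \ref{ThmA}(3) which we know is Wang's criterion \cite{Wang} for category algebras of EI categories.

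Our classification falls short of being complete in two respects. It leaves open the degenerate algebras with $N<p$, and Theorems \ref{ThmB} and \ref{ThmC} exclude the degenerate algebras and the Brauer algebras in characteristic $2$. We do not address decomposition numbers, or the question on higher faithfulness of covers raised in \cite{CZ}.

\subsection{Structure of the paper}
Section \ref{SecPrel} fixes notation. Part \ref{PartGen} contains the proof of Theorem \ref{ThmD}, and Part \ref{PartDia} deals with the diagram algebras.

\section{Preliminaries}\label{SecPrel}

The field $\mk$ always has characteristic $p>0$. Apart from cohomology rings and their modules, algebras and modules are finite dimensional. Modules are left modules. Tensor products of complexes are derived. A complex is \emph{built from} a set of complexes if it lies in the thick subcategory which they generate. The \emph{rate of growth} of a graded space $V^\ast$ is the least integer $c\ge0$ with $\dim V^d=O(d^{c-1})$.

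\subsection{Finite generation}\label{SecFg}
We view $\HH^\ast(C)$ as the graded endomorphism ring of $C$ in the derived category of $C^e=C\otimes C^{\op}$. Its even part $\HH^{\ev}(C)$ acts, by tensor product, on complexes of modules and bimodules, and this action commutes with all morphisms. A class which acts nilpotently on some complexes therefore acts nilpotently on everything built from them.

The algebra $C$ satisfies (Fg) if $\HH^{\ev}(C)$ has a finitely generated graded subalgebra $R$ such that $\Ext^\ast_C(M,M')$ is a finitely generated $R$-module for all modules $M,M'$. In that case the Yoneda algebra is clearly noetherian. Moreover, $C$ is \emph{Gorenstein}, meaning that it has finite injective dimension on both sides. Indeed, $R^{>0}$ annihilates $\Ext^\ast_C(M,M')$ when $M'$ is projective or $M$ is injective, so this space is then finite dimensional. All three properties are Morita invariant.

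\subsection{Group cohomology}
We use the following facts about a finite group $G$ and a subgroup $L$.
\begin{enumerate}
\item[(G1)] The algebra $\rH^{\ev}(G)=\rH^{\ev}(G,\mk)$ is finitely generated. The spaces $\Ext^\ast_{\mk G}(U,V)$ and $\rH^\ast(L)$ are finitely generated modules over it \cite{Evens}.
\item[(G2)] The Krull dimension of $\rH^{\ev}(G)$ is the $p$-rank of $G$. A homogeneous class is nilpotent if its restrictions to all elementary abelian $p$-subgroups are nilpotent \cite{Quillen}.
\item[(G3)] The action of $\rH^{\ev}(G)$ on complexes comes from a homomorphism to $\HH^{\ev}(\mk G)$. On $\mk[G/L]$, a class acts by the map induced from its restriction to $L$.
\end{enumerate}

\subsection{Stratified algebras}\label{SecStrat}
Let $1=e_0+\cdots+e_N$ be a sum of orthogonal idempotents in an algebra $C$. Set
$$J_j=C(e_0+\cdots+e_{j-1})C,\quad H_j=e_j(C/J_j)e_j,\quad \Delta_j=(C/J_j)e_j,\quad \Delta'_j=e_j(C/J_j).$$
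We call $C$ \emph{exactly standardly stratified} if, for each $j$, the modules $\Delta_j$ and $\Delta_j'$ are projective over $H_j$ and multiplication gives an isomorphism
$$X_j:=\Delta_j\otimes_{H_j}\Delta_j'\;\stackrel{\sim}{\to}\;J_{j+1}/J_j.$$
By \cite[Appendix A.1]{CZ}, this agrees with the terminology used there. Under this assumption we write
$$\Delta_j(U)=\Delta_j\otimes_{H_j}U,\qquad K_j(M)=\RHom_C(\Delta_j,M),\qquad K_{ij}=K_i(\Delta_j).$$
So $K_{ij}$ is a complex of $(H_i,H_j)$-bimodules. The next lemma is standard.

\begin{lemma}\label{LemStrat}${}$
\begin{enumerate}
\item The module $\Delta_j$ has a finite projective resolution starting with $Ce_j$, whose further terms are summands of sums of modules $Ce_a$ with $a<j$. The analogue holds for $\Delta_j'$.
\item The derived tensor product $\Delta_i'\otimes_C\Delta_j$ is $H_j$ if $i=j$ and zero otherwise. Furthermore, $K_{jj}=H_j$ and $K_{ij}=0$ for $i<j$.
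\item Every $C$-module is built from modules $\Delta_j(U)$.
\item The complex $K_j(M)$ is bounded and $\Ext^\ast_C(\Delta_j(U),M)\cong\Ext^\ast_{H_j}(U,K_j(M))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $J_je_j$ has a filtration with sections $\Delta_a\otimes_{H_a}\Delta_a'e_j$, $a<j$, and each is a summand of a sum of copies of $\Delta_a$. This gives (1) by induction. Part (2) follows, since $e_a\Delta_j=0=\Delta_j'e_a$ for $a<j$. For (3), take $j$ minimal with $e_jM\neq0$. The kernel and cokernel of $\Delta_j(e_jM)\to M$ are annihilated by $e_0,\ldots,e_j$, so we can use downward induction on $j$. Part (4) follows from (1) and adjunction.
\end{proof}

\part{General theory}\label{PartGen}

\section{Hochschild cohomology of stratified algebras}

In this section $C$ is exactly standardly stratified.

\subsection{Restriction to the strata}
A class $z\in\HH^\ast(H_j)$ induces a graded endomorphism $\hat z=\Delta_j\otimes z\otimes\Delta_j'$ of $X_j$. Set $K'_{ji}=\RHom_{C^{\op}}(\Delta_i',\Delta_j')$. Since $\Delta_i$ and $\Delta_i'$ have finite projective dimension, adjunction gives
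\begin{equation}\label{eqXX}
\Ext^\ast_{C^e}(X_i,X_j)\;\cong\;\Ext^\ast_{H_i^e}\bigl(H_i,\,K_{ij}\otimes_{H_j}K'_{ji}\bigr).
\end{equation}
For classes $z_i$ and $z_j$ of even degree, precomposition with $\hat z_i$ corresponds to the left action of $z_i$ on $K_{ij}$, and postcomposition with $\hat z_j$ to the right action of $z_j$ on $K_{ij}$.

For $i=j$, equation \eqref{eqXX} shows that $z\mapsto\hat z$ is an isomorphism onto $\Ext^\ast_{C^e}(X_j,X_j)$. We can thus define a homomorphism
$$\pi_j:\HH^{\ev}(C)\to\HH^{\ev}(H_j)\qquad\mbox{by}\qquad c\otimes_CX_j=\widehat{\pi_j(c)}.$$
Tensoring this equality with $\Delta_j$, and then with $\Delta_j'$, we find from Lemma \ref{LemStrat}(2) that
\begin{equation}\label{eqpi}
c\otimes_C\Delta_j=\Delta_j\otimes_{H_j}\pi_j(c)\qquad\mbox{and}\qquad \pi_j(c)=\Delta_j'\otimes_Cc\otimes_C\Delta_j.
\end{equation}

\begin{ddef}
A tuple $(z_j)\in\prod_j\HH^{d}(H_j)$, with $d$ even, is \emph{balanced of index $\ell$} if $(z_i-z_j)^\ell$ acts as zero on $K_{ij}$ for all $i>j$. Here $z_i$ acts from the left and $z_j$ from the right. We call the tuple \emph{balanced} if this holds for some $\ell$.
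\end{ddef}

\subsection{The lifting theorem}
The following is a precise form of Theorem \ref{ThmD}.

\begin{thm}\label{ThmLift}${}$
\begin{enumerate}
\item For homogeneous $c\in\HH^{\ev}(C)$, the tuple $(\pi_j(c))$ is balanced of index $1$. If this tuple is zero, then $c$ is nilpotent.
\item For each $\ell$ there is a power $q$ of $p$ such that, for every balanced tuple $(z_j)$ of index $\ell$, there is a homogeneous $c\in\HH^{\ev}(C)$ with $\pi_j(c)=z_j^q$ for all $j$.
\end{enumerate}
\end{thm}
\begin{proof}
The actions of $c$ on $\RHom_C(\Delta_i,\Delta_j)$ through the two variables coincide. By \eqref{eqpi}, they are the actions of $\pi_i(c)$ and $\pi_j(c)$. If all $\pi_j(c)$ vanish, then $c$ acts as zero on each $X_j$, and hence nilpotently on $C$. This proves (1).

For (2), we fix a power $q_0\ge\ell N$ of $p$. By induction on $i$, we construct graded endomorphisms $v_j$ of the bimodules $J_j$, for $j\le i$, such that $(v_j,v_{j+1},\hat z_j^{\,q})$ is an endomorphism of the triangle
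$$J_j\to J_{j+1}\to X_j\stackrel{\gamma_j}{\to}J_j[1]$$
for every $j<i$, where $q=q_0^i$. For $i=0$ there is nothing to do, as $J_0=0$.

Assume this has been achieved for $i$. Consider the operators
$$D(\theta)=v_j\theta-\theta\hat z_i^{\,q}\ \mbox{ on }\Ext^\ast_{C^e}(X_i,J_j),\qquad D(\theta)=\hat z_j^{\,q}\theta-\theta\hat z_i^{\,q}\ \mbox{ on }\Ext^\ast_{C^e}(X_i,X_j).$$
They are compatible with the long exact sequences of the triangles for $j<i$. By \eqref{eqXX}, we have $D^\ell=0$ on $\Ext^\ast_{C^e}(X_i,X_j)$ for $j<i$. Hence $D^{q_0}=0$ on $\Ext^\ast_{C^e}(X_i,J_i)$. Precomposition commutes with postcomposition and the characteristic is $p$, so
$$0=D^{q_0}(\gamma_i)=v_i^{q_0}\gamma_i-\gamma_i\hat z_i^{\,qq_0}.$$
We replace every $v_j$ by $v_j^{q_0}$. The displayed commutative square can then be completed to an endomorphism of the triangle for $j=i$, which defines $v_{i+1}$.

Finally, set $c=v_{N+1}$. By Lemma \ref{LemStrat}(2), the functor $\Delta_j'\otimes_C-\otimes_C\Delta_j$ annihilates $X_a$ for $a\neq j$. It thus turns both maps $C\leftarrow J_{j+1}\to X_j$ into isomorphisms. By \eqref{eqpi}, we obtain $\pi_j(c)=z_j^q$ with $q=q_0^{N+1}$.
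\end{proof}

Since $z_i^q-z_j^q$ acts as $(z_i-z_j)^q$, a tuple is balanced as soon as a $p$-power of it is. Theorem \ref{ThmD} follows.

\begin{cor}\label{CorFg}
The algebra $C$ satisfies {\rm (Fg)} if and only if there are finitely many balanced tuples, generating an algebra $R$, such that $\Ext^\ast_{H_j}(U,V)$ is a finitely generated $R$-module for all $j$ and all $H_j$-modules $U,V$.
\end{cor}
\begin{proof}
Assume such tuples exist. We lift powers of them to $\HH^{\ev}(C)$ by Theorem \ref{ThmLift}(2) and let $R'$ be the algebra generated by the lifts. Then $R$ is finite over the image of $R'$. By \eqref{eqpi} and Lemma \ref{LemStrat}(4), each $\Ext^\ast_C(\Delta_j(U),M)$ is finitely generated over $R'$. Lemma \ref{LemStrat}(3) now gives (Fg). The converse follows from Theorem \ref{ThmLift}(1), because $\Ext^\ast_{H_j}(U,V)\cong\Ext^\ast_C(\Delta_j(U),\Delta_j(V))$.
\end{proof}

\part{Diagram algebras}\label{PartDia}

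\section{Categories of diagrams}

\subsection{Definitions}\label{SecDef}
The objects of the partition category are finite sets. The space $\Hom(x,x')$ has as basis the set partitions of $x\sqcup x'$, called \emph{diagrams}. Composition is concatenation, where each component contained in the middle set is replaced by a factor $\delta$. In the Brauer category all blocks have two elements. In the walled Brauer category the points moreover carry signs. A block within $x$ or within $x'$ has to join opposite signs, and any other block equal signs.

Blocks meeting both $x$ and $x'$ are \emph{propagating}. In the last two categories, blocks in the source are \emph{caps} and blocks in the target are \emph{cups}. We write $\otimes$ for the disjoint union of diagrams, and $d^\imath$ for the diagram obtained from $d$ by exchanging source and target.

We fix objects $x_0\subset x_1\subset\cdots\subset x_N$ with $A=\End(x_N)$, as follows.
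\begin{center}
\begin{tabular}{|l|l|l|}
\hline
algebra $A$ & object $x_j$ & group $G_j$\\ \hline\hline
$\cP_n(\delta)$ & $j$ points & $\mS_j$\\ \hline
$\cB_n(\delta)$ & $n-2N+2j$ points & $\mS_{n-2N+2j}$\\ \hline
$\cB_{r,s}(\delta)$ & $r-N+j$ positive, $s-N+j$ negative points & $\mS_{r-N+j}\times\mS_{s-N+j}$\\ \hline
\end{tabular}
\end{center}
Here $G_j$ is the group of permutation diagrams of $x_j$, which we regard as a subgroup of $G:=G_N$. Let $C=\bigoplus_{i,j}\Hom(x_j,x_i)$ and $e_j=\id_{x_j}$. We treat $C$-modules as functors, so $M(x_j)=e_jM$. For an object $x$ isomorphic to some $x_j$, we have the projective module $h(x)=\Hom(x,-)$.

The algebra $C$ is exactly standardly stratified, with $H_j=\mk G_j$, see \cite[Section 8.4]{CZ}. Concretely, $e_i\Delta_j$ has as basis the set $B_{ij}$ of diagrams $x_j\to x_i$ in which the points of $x_j$ lie in distinct propagating blocks, and $\Delta_j'e_i$ has basis $B_{ij}^\imath$. The group $G_j$ acts freely on $B_{ij}$.

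If $A$ is non-degenerate, every $x_j$ is a retract of $x_N$, so $A$ is Morita equivalent to $C$. If $A$ is degenerate, then $x_0=\emptyset$ and every other $x_j$ is a retract of $x_N$, so $A$ is Morita equivalent to $C'=(1-e_0)C(1-e_0)$. For both facts, see \cite[Section 8.5]{CZ}.

\subsection{The complexes $K_{ij}$}
For $d\in B_{ij}$, set $L(d)=\{(g,g')\in G_i\times G_j\,|\,gd=dg'\}$.

\begin{lemma}\label{LemK}
For $i\ge j$, the complex $K_{ij}$ is built from permutation modules $\mk[(G_i\times G_j)/L]$, where $L\subset L(d)$ for some $d\in B_{ij}$.
\end{lemma}
\begin{proof}
Equivalently, $K_{ij}$ is built from the linearisations of bisets which admit an equivariant map to $B_{ij}$. This holds for $i=j$. For $i>j$, we apply $\RHom_C(-,\Delta_j)$ to the filtration of the $(C,\mk G_i)$-bimodule $Ce_i$ by the $J_ae_i$. It follows that $K_{ij}$ is built from $e_i\Delta_j=\mk B_{ij}$ and the complexes
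$$\RHom_{\mk G_a}(\Delta_a'e_i,K_{aj})\;\cong\;\mk B_{ia}\otimes_{\mk G_a}K_{aj},\qquad j\le a<i.$$
Composition of diagrams is an equivariant map $B_{ia}\times_{G_a}B_{aj}\to B_{ij}$, so the claim follows by induction on $i$.
\end{proof}

\begin{cor}\label{CorBal}
Let $z\in\rH^{\ev}(G)$ be homogeneous. Assume that, for all $d\in B_{ij}$ and all elementary abelian $p$-subgroups $E\subset L(d)$, the pullbacks of $z$ along the two projections $E\to G$ differ by a nilpotent class. Then the restrictions of $z$ to the groups $G_j$ form a balanced tuple.
\end{cor}
\begin{proof}
This follows from Lemma \ref{LemK}, (G2) and (G3).
\end{proof}

\begin{rem}\label{RemCups}
Consider the walled Brauer category, or the Brauer category with $p$ odd. If a $p$-subgroup $E\subset L(d)$ preserves each cup of $d$, then it fixes their end points. The two actions of $E$ on $x_N$ are then isomorphic, so the two projections $E\to G$ are conjugate and the two pullbacks of $z$ are equal. This applies to every $E$ when $d$ has fewer than $p$ cups.
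\end{rem}

\section{Finite generation}\label{SecPos}

\subsection{Parameters outside the prime field}
Set $\nabla_j=\Hom_\mk(\Delta_j',\mk)$. By Lemma \ref{LemStrat}(2), we have $K_i(\nabla_j)=0$ for $i\neq j$. For $a,b\in B_{ij}$, let $\langle a,b\rangle$ be the coefficient of $e_j$ in $a^\imath b$. These Gram matrices define a homomorphism $\Delta_j\to\nabla_j$. The following fact is essentially known, see for instance \cite{HHKP}, and we include a short proof.

\begin{lemma}\label{LemGram}
If $\delta\notin\mF_p$, then $\Delta_j\to\nabla_j$ is an isomorphism.
\end{lemma}
\begin{proof}
Regard the Gram determinant as a polynomial in $\mathbb{Z}[\delta]$. Let $c(a)$ be the number of non-propagating blocks of $a$, so $\langle a,a\rangle=\delta^{c(a)}$. A non-zero entry $\langle a,b\rangle$ has degree at most $\min(c(a),c(b))$. If its degree equals both $c(a)$ and $c(b)$, then $a$ and $b$ have the same non-propagating blocks. They then also have the same propagating blocks, since $a^\imath b$ is a multiple of $e_j$. Hence the determinant is monic.

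For $\delta\in\mathbb{C}\setminus\mathbb{Z}$, the complex algebra $A$, and hence $C$, is semisimple by \cite{MS, Wenzl, CDDM}. The kernel of $\Delta_j\to\nabla_j$ is then a quotient of $\Delta_j$ annihilated by $e_j$, so it is zero. The determinant is therefore a product of factors $\delta-m$ with $m\in\mathbb{Z}$.
\end{proof}

\subsection{The positive half of Theorem \ref{ThmA}}

\begin{prop}\label{PropPos}
If $A$ is non-degenerate and satisfies condition {\rm (4)} in Theorem \ref{ThmA}, then $A$ satisfies {\rm (Fg)}.
\end{prop}
\begin{proof}
We apply Corollary \ref{CorFg} to $C$. If $\delta\notin\mF_p$, then $K_{ij}=0$ for $i\ne j$ by Lemma \ref{LemGram}. All tuples are thus balanced and (G1) concludes the proof.

Now let $N<p$. For the partition algebra all $H_j$ are semisimple, so no tuples are needed. For the walled Brauer algebra, and the Brauer algebra with $p$ odd, a diagram in $B_{ij}$ has $i-j<p$ cups. By Corollary \ref{CorBal} and Remark \ref{RemCups}, homogeneous generators of $\rH^{\ev}(G)$ restrict to balanced tuples. These suffice by (G1).

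There remain $\cB_2(1)$ and $\cB_3(1)$ in characteristic $2$. Here $N=1$ and $G_0$ is trivial. Since $K_1(\nabla_0)=0$, the complex $K_{10}$ is built from the kernel and cokernel of $e_1\Delta_0\to e_1\nabla_0$. For $n=2$ these vanish. For $n=3$, all entries of the $3\times3$ Gram matrix are $1$, so both are the projective simple $\mk\mS_3$-module. Hence all tuples $(0,z)$ of positive degree are balanced, and (G1) applies again.
\end{proof}

\section{Failure of finite generation}\label{SecNeg}

From now on we assume $\delta\in\mF_p$.

\subsection{A fixed vector in the radical}\label{SecCrit}
Let $P$ be the group of order $p$. We define an object $y$ with a free $P$-action, a set $W$ of $P$-invariant diagrams $w:y\to t(w)$, and a non-zero linear combination $u$ of $P$-invariant diagrams $\emptyset\to y$.

\subsubsection{}
In the partition category, we take $y=P$. The set $W$ consists of the diagram $\eta:y\to\emptyset$ whose blocks are singletons, and the diagram $\mu$ with a single block from $y$ to a one-point set. We let $u$ be $\eta^\imath$ minus the diagram $\emptyset\to y$ with a single block.

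\subsubsection{}
In the Brauer and walled Brauer categories, we take $y=P\sqcup P$, where the copies have opposite signs in the walled case. The set $W$ consists of all $P$-invariant diagrams $y\to\emptyset$. We set $u=\sum_{g\in P}u_g$, where $u_g$ joins each $g'$ in the first copy to $gg'$ in the second.

\subsubsection{}\label{SecVar}
For the Brauer category with $p=2$ and $\delta=0$, we may also take $y=P$, with $W$ consisting of the cap and $u$ the cup. This choice is only needed for $\cB_3(0)$.

\begin{lemma}\label{LemCrit}${}$
\begin{enumerate}
\item Let $f$ be an object with trivial $P$-action. The $P$-invariant diagrams with source $y\sqcup f$ are the composites $c\circ(w\otimes\id_f)$, with $w\in W$ and $c$ a diagram. The pair $(w,c)$ is unique.
\item We have $wu=0$ for all $w\in W$.
\item We can write $u=\sum_{w\in W}w^\imath a_w$, with $a_w=1$ for some $w$ with $t(w)=\emptyset$.
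\end{enumerate}
\end{lemma}
\begin{proof}
In an invariant diagram, a block which contains a fixed point is $P$-stable. In the Brauer cases, no block can therefore join $y$ to its complement, which gives (1). In the partition case, the partition induced on $y$ is discrete or has one block, as $p$ is prime. If it is discrete, its parts are blocks of the diagram, so the diagram factors through $\eta$. Otherwise it factors through $\mu$.

For (2), we have $\eta u=\delta^p-\delta=0$, and $\mu$ maps both terms of $u$ to the same diagram. In the Brauer cases, $u_{g'}^\imath u_g$ has $p$ loops if $g=g'$ and one loop otherwise. Hence $u_{g'}^\imath u=\delta^p+(p-1)\delta=0$. The set $W$ has a further element only for the Brauer category with $p=2$, and this element sends $u$ to $2\delta=0$. The case \ref{SecVar} is obvious. Part (3) is immediate from the definitions.
\end{proof}

\subsection{The negative half of Theorem \ref{ThmA}}

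\begin{prop}\label{PropNeg}
If $\delta\in\mF_p$ and $N\ge p$, or if $A=\cB_3(0)$ and $p=2$, then $A$ is not Gorenstein and its Yoneda algebra is not noetherian.
\end{prop}

By Section \ref{SecFg} and Proposition \ref{PropPos}, this completes the proof of Theorem \ref{ThmA}.

\subsubsection{}
We first construct a test module. Let $\Lambda$ be $C'$ if $A$ is degenerate and $C$ otherwise. We restrict all $C$-modules to $\Lambda$. The object $x=y\sqcup x_0$ is isomorphic to $x_p$, or to $x_1$ in case \ref{SecVar}, so $h(x)$ is a projective $\Lambda$-module. It carries an action of $P$ by precomposition. By Lemma \ref{LemCrit}(1), we have an exact sequence of $\Lambda\otimes\mk P$-modules
$$0\to F\to h(x)\to Q\to0,\qquad F=\bigoplus_{w\in W}h(t(w)\sqcup x_0).$$
Here $F$ is identified with the span of the invariant diagrams. So $P$ acts trivially on $F$, and $Q$ is free over $\mk P$.

Set $Z=Q\otimes_{\mk P}\mk$. For a $\Lambda$-module $M$, with trivial $P$-action, adjunction gives $\Ext^\ast_\Lambda(Z,M)\cong\Ext^\ast_{\Lambda\otimes\mk P}(Q,M)$. We obtain a long exact sequence of $\rH^{\ev}(P)$-modules
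\begin{equation}\label{eqLES}
\Ext^\ast_\Lambda(Z,M)\to\rH^\ast(P,M(x))\stackrel{\varphi}{\to}\rH^\ast(P)\otimes\Ext^\ast_\Lambda(F,M)\stackrel{\partial}{\to}\Ext^{\ast+1}_\Lambda(Z,M),
\end{equation}
which is natural for $M$ in the derived category. Since $h(x)$ is projective, $\varphi$ is induced by the map of $\mk P$-modules
$$\varphi_M:M(x)=\Hom_\Lambda(h(x),M)\to\Hom_\Lambda(F,M).$$
In particular, its image lies in $\rH^\ast(P)\otimes\Hom_\Lambda(F,M)$. Let $\zeta\in\rH^2(P)$ be a periodicity class.

\begin{proof}[Proof of Proposition \ref{PropNeg}]
Choose $w\in W$ with $t(w)=\emptyset$. Take $M=h(x)$ and $v=(uw)\otimes\id\in M(x)$. Then $\varphi_M(v)=0$ by Lemma \ref{LemCrit}(2). Moreover, $v$ is a non-zero combination of fixed basis vectors of the permutation module $M(x)$, so $\zeta^lv\neq0$ for all $l$. By \eqref{eqLES}, we have $\Ext^{2l}_\Lambda(Z,h(x))\neq0$ for all $l$. Hence $\Lambda$ is not Gorenstein.

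Set $S=\Lambda/\rad\Lambda$ and $Y=\Ext^\ast_\Lambda(S,S)$, and assume that $Y$ is noetherian. The side is irrelevant, because of the anti-involution $\imath$. By induction on the length of $Z$, the $Y$-module $\Ext^\ast_\Lambda(Z,S)$ is noetherian.

\emph{The non-degenerate case.} For a semisimple module $T$, let $N(T)\subset\Ext^\ast_\Lambda(Z,T)$ be the space of classes which are pushed forward from a projective module. The space $N(S)$ is a submodule annihilated by $Y^{>0}$, so it is finite dimensional. Hence so is every $N(T)$.

Since $F$ is projective, naturality shows that the image of $\partial$ for $M=T$ lies in $N(T)$. Consequently
$$\varphi_T:T(x)\to\bigoplus_wT(t(w)\sqcup x_0)$$
is surjective on $\rH^d(P,-)$ for large $d$. By periodicity, it is surjective on Tate cohomology in all degrees. Now let $T$ be the top of $h(x_0)$. We apply the previous statement to the dual of $T$, which is a semisimple left module via $\imath$. By Tate duality, the map
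$$\psi:\bigoplus_wT(t(w)\sqcup x_0)\to T(x),\qquad(s_w)\mapsto\sum_w(w^\imath\otimes\id)s_w,$$
is injective on Tate cohomology.

Let $s\neq0$ be the image of $\id_{x_0}$ in $T$. By Lemma \ref{LemCrit}(3), $(u\otimes\id)s$ is the image under $\psi$ of a non-zero vector. As $P$ acts trivially on the source of $\psi$, we get $\zeta^l(u\otimes\id)s\ne0$ in $\rH^{2l}(P,T(x))$ for all $l>0$. On the other hand, Lemma \ref{LemCrit}(2) and \eqref{eqLES} show that $\zeta^l(u\otimes\id)$ lifts to $\Ext^{2l}_\Lambda(Z,h(x_0))$. The image of this lift in $N(T)$ is thus non-zero for all $l>0$, a contradiction.

\emph{The degenerate case.} We claim that $h(\emptyset)$ is not a projective $C'$-module. Let $b$ be the unique diagram $\emptyset\to x_1$. There is a character $\chi$ of $\End(x_1)$ with $ab=\chi(a)b$ and $b^\imath a=\chi(a)b^\imath$, and $\chi(bb^\imath)=\delta=0$. Precomposition with $b$ is a surjection of $C'$-modules $h(x_1)\to h(\emptyset)$. A splitting would send $b$ to some $\varepsilon\in\End(x_1)$ with $\chi(\varepsilon)=1$ and $bb^\imath\varepsilon=0$. But $bb^\imath\varepsilon=\chi(\varepsilon)bb^\imath\neq0$, which proves the claim.

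Since $h(\emptyset)$ is a summand of $F$, we have $\Ext^{>0}_\Lambda(F,S)\neq0$. The $Y$-linear map $\partial$ is injective on $\rH^\ast(P)\otimes\Ext^{>0}_\Lambda(F,S)$. This is an infinite direct sum of non-zero $Y$-modules, so $\Ext^\ast_\Lambda(Z,S)$ is not noetherian, again a contradiction.
\end{proof}

\section{Growth of injective resolutions}\label{SecGrowth}

We keep the assumptions of Theorem \ref{ThmB} and set $m=\lfloor N/p\rfloor$. We need to show that the maximal rate of growth of $\Ext^\ast_C(M,C)$, over all modules $M$, equals $m$.

\subsection{The upper bound}
By Lemma \ref{LemStrat}, and since $C$ is built from the $\Delta_j$, it suffices to bound the growth of $\Ext^\ast_{\mk G_i}(U,K_{ij})$. By Lemma \ref{LemK}, the restriction of $K_{ij}$ to $G_i$ is built from modules $\mk[G_i/L]$, where $L$ fixes a diagram in $B_{ij}$. In the partition and walled Brauer cases such a group $L$ embeds in $\mS_N$. In the Brauer case it embeds in $\mS_2\wr\mS_N$, and $p$ is odd. So $L$ has $p$-rank at most $m$, and (G1) and (G2) give the bound.

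\subsection{The lower bound}
We can assume $m\ge1$. Take $m$ copies $y_a$ of $y$ and set
$$x=y_1\sqcup\cdots\sqcup y_m\sqcup x_0.$$
We identify $x$ with $x_i$, where $i=pm$. The group $E=P_1\times\cdots\times P_m\subset G_i$ acts on $x$, with $P_a\cong P$ acting on $y_a$.

\subsubsection{}
For a bounded complex $V$ of $\mk E$-modules, let $\Phi(V)$ be the localisation of $\rH^\ast(E,V)$ at the non-zero homogeneous elements of $\mk[\zeta_1,\ldots,\zeta_m]\subset\rH^{\ev}(E)$, where the $\zeta_a$ are the Bocksteins of the coordinate characters. This functor is cohomological. It vanishes on modules induced from a proper subgroup, since some non-zero linear form in the $\zeta_a$ restricts to zero on that subgroup. If $\Phi(V)\neq0$, then $\rH^\ast(E,V)$ has rate of growth at least $m$. By Lemma \ref{LemStrat}(4),
$$\Ext^\ast_C\bigl(\Delta_i(\mk[G_i/E]),M\bigr)\cong\rH^\ast(E,K_i(M)).$$
It therefore suffices to show that $\Phi(K_i(h(x_0)))\neq0$.

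\subsubsection{}
Let $\cQ$ be the cubical complex of projective $C$-modules whose term in homological degree $l$ is
$$\bigoplus_{I\subset\{1,\ldots,m\},\ |I|=l}\ \ \bigoplus_{(w_a)\in W^I}h\Bigl(\,\bigsqcup_{a\notin I}y_a\,\sqcup\,\bigsqcup_{a\in I}t(w_a)\,\sqcup\,x_0\Bigr).$$
The differential removes an element $a$ from $I$ and precomposes with $w_a$, with the usual Koszul sign. The group $E$ acts on $\cQ$, and the surjection $h(x)\to\Delta_i$ gives an equivariant map $\cQ\to\Delta_i$.

\begin{lemma}\label{LemQ}
For every $C$-module $M$, we have $\Phi(K_i(M))\cong\Phi(\Hom_C(\cQ,M))$.
\end{lemma}
\begin{proof}
The filtration by the subcomplexes $J_j\cQ$ has sections $\Delta_j\otimes_{\mk G_j}V_j$, with $V_j=\Delta_j'\otimes_C\cQ$. The section is zero for $j>i$ and equals $\Delta_i$ for $j=i$. The terms of $V_j$ are free over $\mk G_j$. It thus suffices to prove that
\begin{equation}\label{eqPhi}
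\Phi(\Hom_{\mk G_j}(V_j,U))=0\qquad\mbox{for $j<i$ and every $\mk G_j$-module $U$.}
\end{equation}

For $d\in B_{ij}^\imath$, let $I(d)$ be the set of all $a$ such that $P_a$ fixes $d$. By repeated use of Lemma \ref{LemCrit}(1), the complex $V_j$ has a basis consisting of the pairs $(d,I)$ with $I\subset I(d)$. The differential only changes $I$, and $G_j\times E$ only changes $d$. Hence $V_j$ is a direct sum over the $(G_j\times E)$-orbits in $B_{ij}^\imath$. The summand for the orbit of $d$ is the permutation module of that orbit, tensored with $|I(d)|$ copies of the complex $\mk\stackrel{\sim}{\to}\mk$.

If $I(d)\neq\emptyset$, this summand is contractible. If the set $G_jd$ is not $E$-stable, applying $\Hom_{\mk G_j}(-,U)$ to the summand gives modules induced from a proper subgroup of $E$. In both cases \eqref{eqPhi} holds for the summand.

It remains to exclude that $G_jd$ is $E$-stable while $I(d)=\emptyset$. In that case $E$ permutes the intersections with $x$ of the blocks of $d$, preserving the propagating ones, and each $P_a$ moves a propagating one. A moved block contains no fixed point of $P_a$, so it meets $x$ only inside $y_a$. It follows that the points of some $P_a$-orbit in $y_a$ lie in distinct propagating blocks, containing no other points of $x$.

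In the partition case this orbit is $y_a$. In the Brauer cases, the points of the second orbit cannot be joined to points fixed by $P_a$. They cannot be paired among themselves either, since $p$ is odd or they have equal signs. So they are propagating too. The points of $x_0$ admit no caps among themselves. Hence all points of $x$ lie in distinct propagating blocks, which contradicts $j<i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The cochain complex $\Hom_C(\cQ,h(x_0))$ starts in degree zero with $\Hom(x_0,x)$. By Lemma \ref{LemCrit}(2), the element $u^{\otimes m}\otimes\id_{x_0}$ is an $E$-invariant cocycle. It is a non-zero combination of $E$-invariant diagrams. Taking the coefficient of one of them shows that the trivial module $\mk$ is a direct summand of this complex. Lemma \ref{LemQ} gives $\Phi(K_i(h(x_0)))\neq0$, as required.
\end{proof}

\section{Hochschild cohomology modulo nilpotent elements}\label{SecHH}

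We keep the assumptions of Theorem \ref{ThmC} and work with the Morita equivalent algebra $C$. We identify $x_N$ with $y\sqcup f$, so that $P\subset G$. Let $\chi:A\to\mk$ be the character which is $1$ on permutations and $0$ on all other diagrams. It defines the $C$-module $\Delta_N(\mk)$, and the action on this module gives a homomorphism
$$\rho:\HH^\ast(C)\to\Ext^\ast_C(\Delta_N(\mk),\Delta_N(\mk))=\rH^\ast(G).$$
We bound the image of $\rho$ from both sides.

\subsection{Two bounds}

\begin{lemma}\label{LemUp}
If $c\in\HH^d(C)$ with $d>0$, then $\rho(c)$ restricts to zero on $P$.
\end{lemma}
\begin{proof}
Restriction of cocycles to $\mk P\subset A$ gives a class $c_P\in\rH^d(P,A)$, where $P$ acts on $A$ by conjugation. For a $C$-module $M$, the image of $c_P$ in $\rH^d(P,\End_\mk(e_NM))$ is the restriction of the action of $c$ on $M$. In particular, $\chi(c_P)$ is the restriction of $\rho(c)$. For the projective module $M=Ce_N$, the image of $c_P$ in $\rH^d(P,\End_\mk(A))$ is zero.

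Fix $w\in W$ and set $v=(uw)\otimes\id_f\in A$. Let $\lambda:A\to\mk$ be the sum of the coefficients of the diagrams $(u_1w)\otimes\sigma$, where $\sigma$ runs over the permutation diagrams of $f$. Both $v$ and $\lambda$ are invariant under left multiplication by $P$. Hence the functional $a\mapsto\lambda(av)$ sends $c_P$ to zero.

The diagrams which do not commute with $P$ span a free $\mk P$-module. It therefore suffices to show that $\lambda(av)=\chi(a)$ for a diagram $a$ which commutes with $P$. Such a diagram has the form $a_y\otimes a_f$. If $a_y$ is a permutation, it permutes the $u_g$. Then $av=(uw)\otimes a_f$, so $\lambda(av)=\chi(a)$.

Otherwise $a_y$ has a cap. This cap joins the two orbits in $y$, because $p$ is odd or because of the signs. Its translates under $P$ thus form an element of $W$, through which $a_y$ factors. Lemma \ref{LemCrit}(2) gives $av=0$, and also $\chi(a)=0$.
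\end{proof}

Let $\kappa$ be the $p$-rank of $G$. So $\kappa$ is $\lfloor n/p\rfloor$, respectively $\lfloor r/p\rfloor+\lfloor s/p\rfloor$. Let $\mathfrak{a}\subset\rH^{\ev}(G)$ be the homogeneous ideal of classes which are nilpotent on all elementary abelian $p$-subgroups of rank less than $\kappa$.

\begin{lemma}\label{LemLow}
There is a power $q$ of $p$ such that $z^q$ lies in the image of $\rho$ for every homogeneous $z\in\mathfrak{a}$.
\end{lemma}
\begin{proof}
We verify the condition in Corollary \ref{CorBal} for $E\subset L(d)$. By Remark \ref{RemCups}, we can assume that $d$ has $l\ge p$ cups. Then $E$ embeds in $G_j\times\mS_l$. The $2l$ end points of the cups contribute only $\lfloor l/p\rfloor$ to the $p$-rank of this group, while $G$ contains $G_j\times\mS_l\times\mS_l$. Hence $E$ has rank less than $\kappa$, and both pullbacks of $z$ are nilpotent. So $z$ restricts to a balanced tuple.

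The classes in $\rH^{\ev}(G_i\times G_j)$ acting nilpotently on $K_{ij}$ form a finitely generated ideal. The index of the tuple can therefore be chosen independently of $z$. The claim now follows from Theorem \ref{ThmLift}(2) and \eqref{eqpi}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Choose a subgroup $E\subset G$ which is generated by $\kappa$ disjoint $p$-cycles and contains $P$. The quotient $T$ of $\rH^\ast(E)$ by its nilradical is a polynomial ring in $\kappa$ variables. Let $R\subset T$ be the image of $\HH^\ast(C)$. It suffices to show that $R$ is not finitely generated. Assume that it is.

By (G1), the ideal $\mathfrak{a}$ is a finite intersection of prime ideals whose quotients have dimension less than $\kappa$, whereas the image of $\rH^{\ev}(G)$ in $T$ has dimension $\kappa$. So some homogeneous element of $\mathfrak{a}$ has a non-zero image $z$ in $T$.

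Let $t\in T$ be the image of a homogeneous element of $\rH^{\ev}(G)$. By Lemma \ref{LemLow}, we have $z^qt^{ql}\in R$ for all $l\ge0$. Thus $R[t^q]\subset z^{-q}R$ is a finitely generated $R$-module, and $t$ is integral over $R$. By (G1), the whole of $T$ is integral over $R$.

Restriction maps $T$ onto the quotient of $\rH^\ast(P)$ by its nilradical, which is a polynomial ring in one variable. By Lemma \ref{LemUp}, it maps $R$ to $\mk$. This contradicts integrality.
\end{proof}

\end{document}
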